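# The dual Smale mean value conjecture in large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a complex polynomial of degree $n\ge2$ with $P(0)=0$ and $P'(0)=1$. Dubinin and Sugawa, and independently Ng, conjectured that $P$ has a critical point $\zeta$ with $|P(\zeta)/\zeta|\ge 1/n$. The best known general bound is $(1+o(1))/n^2$. We prove the conjecture, and determine the case of equality, for all sufficiently large $n$. In every degree we prove the bound $1/(3n)$.

## 1. Introduction

Let $\mathcal P_n$ be the set of complex polynomials of degree $n\ge 2$ with $P(0)=0$ and $P'(0)=1$. Smale's mean value problem [Sm] asks for an upper bound on the smallest value of $|P(\zeta)/\zeta|$ over the critical points $\zeta$. His conjectured bound $1$ was recently disproved (see [AC]), and the best uniform constant is now known to be $4$ [Go]. The dual problem concerns
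$$D(P)=\max_{P'(\zeta)=0}\left|\frac{P(\zeta)}{\zeta}\right|.$$

**Conjecture** (Dubinin–Sugawa [DS]; independently Ng, see [NZ]). *Every $P\in\mathcal P_n$ satisfies $D(P)\ge 1/n$.*

The value $1/n$ is attained by the polynomials
$$P(z)=\frac{\mu}{n}\Bigl(1-\bigl(1-z/\mu\bigr)^n\Bigr),\qquad \mu\ne0. \tag{1}$$

### Previous results

Dubinin and Sugawa [DS] proved $D(P)\ge 1/(n4^n)$, and Ng and Zhang [NZ] obtained $4^{-n}$. Dubinin's finite-increment theorem [Du] gives $1/n^2$. The best general bound, due to Jatar and Ng [JN] in 2026, is
$$D(P)\ge \frac{(n-\frac12)^{1/n}}{n^2}.$$

The conjecture is known for $n\le4$ by work of Tischler [Ti], and for $n\le7$ by work of Hinkkanen, Kayumov and Khammatova [HKK]. It is also known for conservative polynomials [Ti], for odd polynomials [Tan], and for polynomials with real critical points (see [KK]).

### New results

**Theorem 1.** *There is an effectively computable absolute constant $n_0$ such that $D(P)\ge 1/n$ for all $n\ge n_0$ and all $P\in\mathcal P_n$. Equality holds only for the polynomials (1).*

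**Theorem 2.** *Let $n\ge2$, and let $P\in\mathcal P_n$ have critical points $\zeta_1,\dots,\zeta_{n-1}$. Then*
$$\sum_{j=1}^{n-1}\left|\frac{P(\zeta_j)}{\zeta_j}\right|^2\ \ge\ \Bigl(\frac34-\frac2\pi\Bigr)\frac1n .$$
*In particular, $D(P)>1/(3n)$.*

Theorem 2 improves the best known bound in every degree $n\geq 8$. We do not prove the sharp constant in the finitely many degrees $8\le n<n_0$. We have not computed $n_0$, and the value given by the proof would be very large.

### Method

The starting point is Miller's analysis [Mi] of Sendov's conjecture near $z^n-1$. Up to affine changes, this is the polynomial (1). Miller perturbs the critical points and takes a positive average of the constraints. Near-equality in the average forces near-equality in each constraint. The real parts of the critical points are quadratically small on the scale of the perturbation, and a second-order term decides the question.

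In Section 2 we use this argument to show that (1) is a local minimizer of $D$. The rest of the paper places every possible counterexample of large degree in this perturbative regime. Tao [Tao] followed a similar overall plan for Sendov's conjecture, with different tools. Our tools are two sharp conformal inequalities, proved in Section 3.

Throughout, critical points are counted with multiplicity and $\mathbb D$ is the unit disk. Implied constants, and the positive constants $c$, are absolute. The value of $c$ may change from line to line.

## 2. The second-order argument

**Proposition 3.** *There is an absolute $c_0>0$ with the following property. Let $n\ge3$, and suppose that the critical points $\zeta_j$ of $P\in\mathcal P_n$ have mean $\mu\neq0$. If*
$$0<\epsilon:=\max_j|1-\zeta_j/\mu|\le c_0n^{-4},$$
*then $D(P)>1/n$.*

*Proof.* Write $\zeta_j=\mu(1-e_j)$, so that $\sum e_j=0$. Put
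$$q(t)=\prod_{j=1}^{n-1}(t-e_j)=\sum_{k=0}^{n-1}a_kt^{n-1-k}.$$
Then $a_1=0$, $a_2=-\frac12\sum e_j^2$ and $|a_k|\le\binom{n-1}{k}\epsilon^k$. Since $P'(\mu(1-t))=q(t)/q(1)$, we have
$$\frac{P(\zeta_j)}{\zeta_j}=\frac{1}{(1-e_j)q(1)}\int_{e_j}^1q(t)\,dt .$$
Using $\frac n{n-k}\binom{n-1}k=\binom nk$, we find
$$q(1)=1+a_2+O(n^3\epsilon^3),\qquad n\int_0^1q=1+\frac{n\,a_2}{n-2}+O(n^3\epsilon^3).$$
Also $|n\int_0^{e_j}q|\le(2\epsilon)^n=O(\epsilon^3)$. Hence
$$\log\left|\frac{nP(\zeta_j)}{\zeta_j}\right|=\operatorname{Re}e_j+\frac12\operatorname{Re}e_j^2-\frac1{n-2}\operatorname{Re}\sum_ke_k^2+O(n^3\epsilon^3). \tag{2}$$

Suppose that (2) is at most $0$ for every $j$. Then $\operatorname{Re}e_j\le O(\epsilon^2)$. These real parts sum to zero, so $|\operatorname{Re}e_j|=O(n\epsilon^2)$. Therefore
$$-\operatorname{Re}\sum e_k^2=\sum|e_k|^2-2\sum(\operatorname{Re}e_k)^2\ge\epsilon^2-O(n^3\epsilon^4).$$
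Summing (2) over $j$ gives
$$0\ge-\frac{n}{2(n-2)}\operatorname{Re}\sum e_k^2-O(n^4\epsilon^3)\ge\frac{\epsilon^2}2-O(n^4\epsilon^3).$$
This is impossible when $c_0$ is small enough. ∎

## 3. Two conformal inequalities

For a domain $\Omega$ conformally equivalent to $\mathbb D$, let $g_\Omega$ be its Green function, and put
$$L_\Omega(z,z')=-\log\bigl(1-e^{-2g_\Omega(z,z')}\bigr).$$
Thus $g_{\mathbb D}(0,w)=-\log|w|$ and $L_{\mathbb D}(0,w)=-\log(1-|w|^2)$.

For a nonempty finite family of nonnegative numbers, write
$$\sum\nolimits^{*}x_j=\sum x_j+\max x_j .$$

**Lemma 4.** *Let $f$ be a finite Blaschke product with critical points $c_1,\dots,c_m$ in $\mathbb D$. Suppose that $z\in\mathbb D$ is joined to a critical point by an arc that $f$ maps one-to-one onto the segment $[f(z),0]$. Then*
$$\log\frac1{|f(z)|}\le\sum\nolimits^{*}g_{\mathbb D}(z,c_j).$$

Equality holds for $f(z)=z^{m+1}$. The proof uses Ahlfors' method of comparing conformal metrics [A1]. See [KR] for that method with prescribed critical points.

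*Proof.* We may assume that $z$ is not critical. Write $g=g_{\mathbb D}$, and let $\lambda(w)=2/(1-|w|^2)$ be the hyperbolic density. The function
$$u(w)=\log\frac{(1-|w|^2)|f'(w)|}{1-|f(w)|^2}$$
tends to $0$ at $\partial\mathbb D$. Away from the critical points it satisfies
$$\Delta u=\lambda^2(e^{2u}-1).$$
For real $k>0$, the local branches of $w^{k+1}$ give another solution in the punctured disk:
$$u_k(w)=\log\frac{(k+1)|w|^k(1-|w|^2)}{1-|w|^{2k+2}}=-F(ks,s),\qquad s=-\log|w|.$$
Here $F(a,s)=\psi(a+s)-\psi(s)$ and $\psi(s)=\log\frac{\sinh s}{s}$. The function $\psi$ is increasing and convex, so $F$ is increasing in both variables.

Put $G=\sum_j g(z,c_j)$ and $k_j=G/g(z,c_j)$, so that $\sum1/k_j=1$. Define
$$\underline u(w)=-\sum_j\frac1{k_j}F\bigl(k_jg(w,c_j),\,g(w,c_j)\bigr).$$
By Möbius invariance, $\underline u$ is a convex combination of solutions. Hence $\Delta\underline u\ge\lambda^2(e^{2\underline u}-1)$ away from the $c_j$.

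The $j$th term of $\underline u$ equals $\log|w-c_j|$ plus a continuous function. So $\underline u-u$ is continuous on $\overline{\mathbb D}$, and it vanishes on $\partial\mathbb D$. It is subharmonic where it is positive, since the points $c_j$ are removable. The maximum principle gives $u\ge\underline u$.

Let $\rho_j$ be the hyperbolic distance from $z$ to $c_j$, numbered so that $\rho_1$ is the smallest. Then $g(z,c_j)=\gamma(\rho_j)$, where
$$\gamma(\rho)=\log\coth(\rho/2)=2\sum_{l\ \mathrm{odd}}e^{-l\rho}/l .$$
This function is decreasing. It is also log-convex, being a positive sum of exponentials. So if $w$ is at distance $\sigma<\rho_1$ from $z$, then
$$g(w,c_j)\le\gamma(\rho_1-\sigma),\qquad k_jg(w,c_j)\le G\,\frac{\gamma(\rho_j-\sigma)}{\gamma(\rho_j)}\le k_1\gamma(\rho_1-\sigma).$$
By the monotonicity of $F$,
$$u(w)\ge u_{k_1}\Bigl(\tanh\frac{\rho_1-\sigma}2\Bigr).$$

The given arc starts at $z$ and reaches distance $\rho_1$ from $z$. The hyperbolic length of its image $[f(z),0]$ is therefore at least
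$$\int_0^{\rho_1}\exp u_{k_1}\bigl(\tanh(\rho/2)\bigr)\,d\rho .$$
This integral is the hyperbolic length of $[0,\tanh(\rho_1/2)^{k_1+1}]$. Hence
$$-\log|f(z)|\le(k_1+1)g(z,c_1)=G+g(z,c_1). \qquad ∎$$

The first assertion of the next lemma is a form of the classical inequalities for non-overlapping domains [Le]. We also need the second assertion, which is a stability statement.

**Lemma 5.** *Let $V$ and $U$ be disjoint simply connected domains on the sphere, with $V$ bounded and $\infty\in U$. Fix $z_1\in V$ and $z_2\in U\setminus\{\infty\}$. For $z\in V$ put*
$$\mathcal E(z)=L_V(z,z_1)+L_U(z_2,\infty)-2\log\frac{|z-z_2|}{|z_1-z_2|}.$$
*Then $\mathcal E\ge0$, and for all $z,z'\in V$,*
$$\sqrt{L_V(z,z')}\le\sqrt{\mathcal E(z)}+\sqrt{\mathcal E(z')}.$$

*Proof.* Let $dA$ be area measure divided by $\pi$. Consider the Hilbert space of square-integrable holomorphic differentials $f\,dz$ on $\Omega=V$ or $U$. The functional $f\mapsto\int_a^bf\,dz$ has squared norm $L_\Omega(a,b)$. Indeed, by conformal invariance we may take $\Omega=\mathbb D$ and $a=0$. The orthonormal basis $\sqrt k\,z^{k-1}$ then gives the squared norm $\sum_{k\ge1}|b|^{2k}/k$.

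So there are an antiholomorphic $K_z$ on $V$ and a holomorphic $H$ on $U$ such that
$$\int_VfK_z\,dA=\int_{z_1}^zf,\qquad \int_Uf\overline H\,dA=\int_{z_2}^\infty f$$
for $f$ in the respective spaces. Extend both functions by zero. Their norms in $L^2(\mathbb C,dA)$ satisfy
$$\|K_z\|^2=L_V(z,z_1),\qquad\|K_z-K_{z'}\|^2=L_V(z,z'),\qquad\|H\|^2=L_U(z_2,\infty).$$

The Beurling transform
$$SK(y)=-\,\mathrm{p.v.}\int\frac{K(x)}{(x-y)^2}\,dA(x)$$
is an isometry of $L^2(\mathbb C,dA)$ [A2, Chapter V]. For finite $y\in U$, the defining property of $K_z$ gives
$$SK_z(y)=\frac1{y-z_1}-\frac1{y-z}.$$
This is a square-integrable holomorphic differential on $U$. Integrating it from $z_2$ to $\infty$ gives
$$\operatorname{Re}\langle SK_z,H\rangle=\log\frac{|z-z_2|}{|z_1-z_2|}.$$
Thus $\mathcal E(z)=\|SK_z-H\|^2$. This proves the first assertion, and the triangle inequality gives the second. ∎

## 4. Application to polynomials

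Let $P\in\mathcal P_n$, and let $\phi$ be the branch of $P^{-1}$ with $\phi(0)=0$. Its disk of convergence has finite radius, because a univalent entire function is linear. The algebraic function $\phi$ extends continuously to the closed disk, and it maps some boundary point $a$ to a critical point of $P$.

Replacing $P(z)$ by $P(az)/a$ preserves the quotients $P(\zeta)/\zeta$ and the family (1). We may therefore assume that

> $\phi$ is univalent in $\mathbb D$ and continuous on $\overline{\mathbb D}$, and $\zeta_*=\phi(1)$ is a critical point.

This normalization goes back to Smale [Sm].

Put $B=1-P$. For $0<r\le1$, let $V_r$ be the component of $\{|B|<r\}$ containing $\zeta_*$. It is bounded and simply connected. In a Riemann coordinate on $V_r$, the proper map $B/r$ is a finite Blaschke product of degree at most $n$. Let $Z_r$ be the multiset of critical points in $V_r$. Write
$$V=V_1,\qquad Z=Z_1,\qquad g=g_V,\qquad L=L_V.$$

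If $|v|\le1$ and $|1-v|<r$, then the arc $\phi([v,1])$ lies in $V_r$. Since $g_{V_r}\le g$, Lemma 4 gives
$$\sum_{\zeta\in Z_r}\nolimits^{*}g(\phi(v),\zeta)\ge\log\frac r{|1-v|}\qquad(|v|\le1,\ |1-v|<1). \tag{3}$$
For $|1-v|\ge r$ this inequality is trivial.

Near $0$, the domain $V$ is one side of an analytic arc, with inner unit normal $\phi'(0)=1$. So the Poisson kernel
$$h(z)=\lim_{t\downarrow0}\frac{g(\phi(t),z)}t\qquad(z\in V)$$
exists and is positive. Define
$$E(z)=\log\frac{n}{|z|^2h(z)} .$$

**Proposition 6.** *The following statements hold.*

**(a)** *$E\ge0$ on $V$, and $\sqrt{L(z,z')}\le\sqrt{E(z)}+\sqrt{E(z')}$ for $z,z'\in V$.*

**(b)** *$\sum_{\zeta\in Z_r}h(\zeta)\ge\frac1\pi\arcsin r$ for $0<r\le1$.*

**(c)** *For $0<r\le1$ and $0<t<1$,*
$$\sum_{\zeta\in Z_r}\nolimits^{*}h(\zeta)\ge\frac{1-t}t\log\frac r{1-t}.$$
*In particular, $\sum^*_{\zeta\in Z}h(\zeta)\ge1$.*

**(d)** *$h(\phi(v))\ge2(\operatorname{Re}(1/v)-1)$ when $\operatorname{Re}(1/v)>1$.*

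*Proof.* (a) Let $U$ be the component of $\widehat{\mathbb C}\setminus\overline V$ containing $\infty$. It is simply connected. The set $\{|B|>1\}\cup\{\infty\}$ is connected by the maximum principle, so it lies in $U$. Its Green function with pole at $\infty$ is $\frac1n\log|B|$. Hence
$$g_U(\phi(-t),\infty)\ge\tfrac1n\log(1+t).$$
Apply Lemma 5 with $z_1=\phi(t)$ and $z_2=\phi(-t)$. As $t\downarrow0$,
$$\mathcal E(z)\le\log\frac1{2t\,h(z)}+\log\frac n{2t}-2\log\frac{|z|}{2t}+o(1)=E(z)+o(1).$$
Both claims follow.

For the other parts, put $\Phi(\xi)=\phi(1/(1+\xi))$. This function maps the half-plane $\operatorname{Re}\xi\ge0$ into $V$, and $\Phi(\xi)$ is critical only for $\xi=0$. For $\zeta\in Z$, the function $\Gamma_\zeta(\xi)=g(\Phi(\xi),\zeta)$ is positive and harmonic for $\operatorname{Re}\xi>0$. It is continuous up to the imaginary axis away from $0$. Also $\xi\,\Gamma_\zeta(\xi)\to h(\zeta)$ as $\xi\to+\infty$.

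(b) A positive harmonic function dominates the Poisson integral of its boundary values. Thus, for real $\xi>0$,
$$\xi\,\Gamma_\zeta(\xi)\ge\frac1\pi\int_{\mathbb R}\frac{\xi^2}{\xi^2+y^2}\,\Gamma_\zeta(iy)\,dy .$$
Let $\xi\to\infty$ and sum over $Z_r$. By (3) and the bound $\sum^*\le2\sum$,
$$\sum_{\zeta\in Z_r}h(\zeta)\ge\frac1{2\pi}\int_{\mathbb R}\log^+\frac{r\sqrt{1+y^2}}{|y|}\,dy
=\frac1\pi\int_0^{\arcsin r}\log\frac r{\sin\theta}\,d(\tan\theta).$$
Integration by parts shows that the last expression equals $\frac1\pi\arcsin r$.

(c) By Harnack's inequality, $\xi\,\Gamma_\zeta(\xi)$ is nondecreasing for $\xi>0$. Hence $g(\phi(t),\zeta)\le\frac t{1-t}h(\zeta)$. Insert this in (3). For the last claim, take $r=1$ and let $t\downarrow0$.

(d) Since $\Phi$ maps the half-plane holomorphically into $V$,
$$g(\Phi(X),\Phi(\xi))\ge\log\left|\frac{X+\bar\xi}{X-\xi}\right|\qquad(X>0).$$
Multiply by $X$ and let $X\to\infty$ to get $h(\Phi(\xi))\ge2\operatorname{Re}\xi$. ∎

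**Proof of Theorem 2.** For $\zeta\in Z$ we have $|P(\zeta)|\ge1-|B(\zeta)|$, and part (a) gives $|\zeta|^{-2}\ge h(\zeta)/n$. Using part (b),
$$\begin{aligned}
n\sum_j\left|\frac{P(\zeta_j)}{\zeta_j}\right|^2
&\ge\sum_{\zeta\in Z}(1-|B(\zeta)|)^2h(\zeta)
\ \ge\ \int_0^12(1-r)\sum_{\zeta\in Z_r}h(\zeta)\,dr\\
&\ge\frac2\pi\int_0^1(1-r)\arcsin r\,dr=\frac34-\frac2\pi .
\end{aligned}$$
Finally, $\frac34-\frac2\pi=0.1133\ldots>\frac19$. ∎

## 5. Proof of Theorem 1

Keep the notation of Section 4. Assume that $n$ is large and that $D(P)\le1/n$. We show that $P$ has the form (1). Below, $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, effectively and uniformly in $P$.

Put $p=nh$. Then $e^{-E(z)}=p(z)|z|^2/n^2$. The assumption $|P(\zeta)|\le|\zeta|/n$ and Proposition 6(a) give
$$p(\zeta)\,|1-B(\zeta)|^2\le e^{-E(\zeta)}\le1\qquad(\zeta\in Z). \tag{4}$$

By Proposition 6(c), $\sum^*_{Z}p\ge n$, and this sum has at most $n$ terms. Our aim is to show that $B(\zeta)$ is extremely small whenever $p(\zeta)\ge\frac12$. Then every term is at most about $1$, which forces near-equality in each instance of (4).

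We use the following elementary estimate. Suppose that $f:\mathbb D\to\mathbb D$ is holomorphic, $f(0)=0$, and $f'$ has at least $k$ zeros in $|w|\le\varepsilon$. If $\max(s,\varepsilon)<R<1$, then
$$\max_{|w|\le s}|f(w)|\le\frac1{1-R^2}\left(\frac{R(s+\varepsilon)}{R^2+s\varepsilon}\right)^k. \tag{5}$$
Indeed, $|f'|\le(1-R^2)^{-1}$ on $|w|=R$. Divide $f'$ by the $k$ corresponding Blaschke factors of the disk $|w|<R$, apply the maximum principle, and integrate from $0$.

### Step 1. A positive proportion of the critical points cluster

Proposition 6(b) gives $\sum_{Z_{1/2}}p\ge n/6$, and (4) gives $p\le4$ on $Z_{1/2}$. So at least $n/48$ points of $Z_{1/2}$ have $p\ge1/12$. By (4), they belong to
$$A=\{\zeta\in Z:E(\zeta)\le\log48\}.$$

Take any $\zeta_0\in A$ and put $b=B(\zeta_0)$. Let $w:V\to\mathbb D$ be the Riemann map with $w(\zeta_0)=0$ and boundary value $w(0)=1$. It extends conformally across $0$ by reflection. Let $M$ be the automorphism of $\mathbb D$ with $M(b)=0$ and $M(1)=1$. Then
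$$f=M\circ B\circ w^{-1}$$
is a Blaschke product of degree at most $n$, with $f(0)=0$ and $f(1)=1$. Moreover $|B(z)-b|\le2|f(w(z))|$.

By Proposition 6(a), $w$ maps $A$ into the disk $|w|\le s_0:=(1-48^{-4})^{1/2}$. Apply (5) with $s=\varepsilon=s_0$ and $R=\sqrt{s_0}$. This gives $|f|\le e^{-cn}$ on that disk. By the three circles theorem, $|f(w)|\le\max(|w|,s_0)^{cn}$ on $\mathbb D$. Hence
$$|B(z)-b|\le2\exp\bigl(-cn(1-|w(z)|^2)\bigr)\qquad(z\in V). \tag{6}$$
Proposition 6(a) also gives $1-|w(z)|^2=e^{-L(z,\zeta_0)}\ge48^{-2}e^{-2E(z)}$. Therefore
$$|B(z)-b|\le2\exp\bigl(-cn\,e^{-2E(z)}\bigr). \tag{7}$$

Now take $r=n^{-1/3}$. By Proposition 6(b), some $\zeta\in Z_r$ has $p(\zeta)\ge r/\pi$. For this point, (4) gives $e^{-E(\zeta)}\ge r/(4\pi)$. So (7) yields
$$|b|\le r+2\exp(-cn^{1/3})\le2n^{-1/3}. \tag{8}$$
In particular, $M(\omega)=\omega+O(n^{-1/3})$ and $|M'(\omega)|=1+O(n^{-1/3})$ on $\overline{\mathbb D}$. These conclusions hold for every choice of $\zeta_0\in A$.

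### Step 2. Almost all critical points cluster

Put $\eta=n^{-1/60}$ and $\delta=n^{-1/5}=\eta^{12}$. Proposition 6(c), with $r=1-\delta$ and $t=\sqrt\delta$, gives
$$\sum_{\zeta\in Z_{1-\delta}}\nolimits^{*}p(\zeta)\ge n(1-2\eta^6). \tag{9}$$

Suppose that $\zeta\in Z_{1-\delta}$ and $p(\zeta)\ge\frac12$. By (4), $e^{-2E(\zeta)}\ge\delta^4/4$. Then (7) and (8) give $|B(\zeta)|\le3n^{-1/3}$. Using (4) again,
$$p(\zeta)\le e^{-E(\zeta)}\bigl(1+O(n^{-1/3})\bigr).$$

Thus every term in (9) is at most $1+\eta^6$. Pad the sum with zeros to $n$ terms. The deficits of these terms from $1+\eta^6$ total at most $3\eta^6n$. So all but $O(\eta^2n)$ of the terms are at least $1-\eta^4$. It follows that at least $n-O(\eta^2n)$ critical points satisfy
$$p(\zeta)=1+O(\eta^4),\qquad E(\zeta)=O(\eta^4). \tag{10}$$

From now on, fix $\zeta_0$ to be one of these points. It belongs to $A$, so Step 1 applies. By Proposition 6(a), all the points in (10) satisfy $|w(\zeta)|=O(\eta^2)$.

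Put $p_0=p(\zeta_0)=n|w'(0)|$, and introduce the coordinate $x=n(1-w)$. The formula for the Poisson kernel of the disk gives
$$p=p_0\frac{1-|w|^2}{|1-w|^2},\qquad 1-|w|^2=\frac p{p_0}\,\frac{|x|^2}{n^2},\qquad h=p_0\Bigl(2\operatorname{Re}\frac1x-\frac1n\Bigr). \tag{11}$$
Since $B'(0)=-1$, we also have $|f'(1)|=|M'(1)|\,n/p_0=n(1+O(\eta^4))$.

### Step 3. Factorization of $f$

Apply (5) with $s=\eta$, $\varepsilon=O(\eta^2)$, $R=1-1/n$ and $k=n-O(\eta^2n)$. This gives
$$\log|f|\le n\log\eta+O(\eta n)\qquad\text{on }|w|=\eta .$$
Let $N$ be the number of zeros of $f$ in $|w|\le2\eta$. By Jensen's formula, the mean of $\log|f|$ on $|w|=\eta$ is
$$\sum_{f(a)=0}\log\max(|a|,\eta)\ge N\log\eta+(n-N)\log(2\eta).$$
Hence $N=n-O(\eta n)$.

Factor $f=f_0f_1$ into Blaschke products, where $f_0$ has exactly these $N$ zeros and $f_0(1)=f_1(1)=1$. We allow $f_1\equiv1$. For $|1-w|\le\eta$,
$$\frac{f_0'(w)}{f_0(w)}=\sum_{f_0(a)=0}\frac{1-|a|^2}{(w-a)(1-\bar aw)}=n(1+O(\eta)).$$
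Integrating from $1$ gives
$$f_0=\exp\bigl(-x+O(\eta|x|)\bigr)\qquad(|x|\le\eta n). \tag{12}$$

The numbers $f'(1)$, $f_0'(1)$ and $f_1'(1)$ are real and nonnegative. So $f_1'(1)=f'(1)-f_0'(1)=O(\eta n)$. Julia's lemma and (11) now give
$$|1-f_1|^2\le f_1'(1)\,\frac{|1-w|^2}{1-|w|^2}\,(1-|f_1|^2)=O(\eta)\,\frac{1-|f_1|^2}{h}. \tag{13}$$

### Step 4. The value $b$ is extremely small

Put $T=\eta^{-1/2}=n^{1/120}$ and $\tau=e^{-T}$. We claim that
$$|b|=O(\tau). \tag{14}$$

On the set $\mathcal H=\{z\in V:h(z)\ge1/T\}$, formula (11) gives $|x|\le3T$. By (12) and (13),
$$f=e^{-x}(1+o(1))\qquad\text{uniformly on }\mathcal H. \tag{15}$$

Let $\beta$ be either of the numbers $\frac12\pm\frac i4$. Follow the path $\phi(1-t\beta)$ in $V$ as $t$ decreases from $1$ to $0$. Along it, $B=t\beta$.

At $t=1$, Proposition 6(d) gives $h\ge6/5$, so $|x|\le2$ by (11). At $t=0$ the path reaches $\zeta_*$, where $h\le1/n$ by (4). Stop the path at the first point where $h=1/T$.

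Up to that point the path lies in $\mathcal H$. So $f=M(t\beta)$ moves along a hyperbolic geodesic without meeting $0$, and its argument changes by less than $\pi$. Also $|f|\le\sqrt5/4+o(1)$, and $\sqrt5/4<e^{-1/2}$. By (15), the stopping point therefore satisfies
$$|\operatorname{Im}x|\le6,\qquad\operatorname{Re}x\ge\tfrac12 .$$
Since $h=1/T$ there, (11) gives $T\operatorname{Re}x\le|x|^2\le(\operatorname{Re}x)^2+36$. Hence $\operatorname{Re}x\ge T-72$, and
$$|t\beta-b|\le2|f|=O(\tau).$$
Thus $b$ is within $O(\tau)$ of both lines $\mathbb R(\frac12+\frac i4)$ and $\mathbb R(\frac12-\frac i4)$. This proves (14).

### Step 5. Critical points with $p\ge\frac12$ are far from the origin

We claim that every $\zeta\in Z$ with $p(\zeta)\ge\frac12$ has $|x(\zeta)|\ge n^{3/4}$. Suppose instead that $|x(\zeta)|<n^{3/4}$, and evaluate all functions at $\zeta$.

By Koebe's theorem, $\phi(\mathbb D)$ contains the disk $|z|<\frac14$. Since $\phi(\mathbb D)$ contains no critical point, $|\zeta|\ge\frac14$. Hence $E(\zeta)\le\log(32n^2)$. Proposition 6(a) and (10) give
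$$L(\zeta,\zeta_0)\le\bigl(\sqrt{E(\zeta)}+O(\eta^2)\bigr)^2=E(\zeta)+o(1).$$
Equivalently, $1-|w|^2\ge(1-o(1))\,p\,|\zeta|^2/n^2$. Comparing this with (11), we get $|\zeta|\le(1+o(1))|x|$. In particular $|x|\ge\frac15$. Since $|P(\zeta)|\le|\zeta|/n$, we also get
$$|1-f|=|M(1)-M(B)|\le(1+o(1))\frac{|x|}n=o(1). \tag{16}$$

On the other hand, applying $-\log s\ge\frac12(1-s^2)$ to each factor of $f_0$ gives
$$\log\frac1{|f|}\ge\sum_{f_0(a)=0}\frac{(1-|a|^2)(1-|w|^2)}{2|1-\bar aw|^2}
\ge(1-o(1))\frac n2(1-|w|^2)\ge(1-o(1))\frac{|x|^2}{4n}.$$
The last step uses (11) and $p\ge\frac12$. Together with (16), this gives $|x|\le5$.

Now $1-|f_1|^2\le1-|f|^2=O(1/n)$ and $h\ge1/(2n)$. By (13), $f_1=1+o(1)$. Then (12) and (16) give $e^{-x}=1+o(1)$. This is impossible for $\frac15\le|x|\le5$, because $5<2\pi$. The claim follows.

### Step 6. Reduction to the second-order argument

Let $\zeta\in Z$ have $p(\zeta)\ge\frac12$. By Step 5 and (11), $1-|w(\zeta)|^2\ge\frac13n^{-1/2}$. So (6) and (14) give $|B(\zeta)|=O(\tau)$. By (4),
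$$p(\zeta)\le e^{-E(\zeta)}(1+O(\tau)). \tag{17}$$

Every term of the sum $\sum^*_Zp\ge n$ is therefore at most $1+O(\tau)$. There are at most $n$ terms, and $n\tau=o(1)$. Hence there are exactly $n$ terms, and each is at least $1-O(n\tau)$.

So all $n-1$ critical points lie in $V$. By (17), all of them, including $\zeta_0$, satisfy $E=O(n\tau)$. Proposition 6(a) then gives $|w(\zeta_j)|=O(\sqrt{n\tau})$ for every $j$.

Since $0\notin V$, Koebe's one-quarter theorem gives $|(w^{-1})'(0)|\le4|\zeta_0|$. By the growth theorem for univalent functions,
$$|\zeta_j-\zeta_0|=O(\sqrt{n\tau})\,|\zeta_0|\qquad\text{for every }j.$$
The mean $\mu$ of the critical points is thus nonzero. For large $n$,
$$\epsilon=\max_j|1-\zeta_j/\mu|=O\bigl(\sqrt n\,\exp(-\tfrac12n^{1/120})\bigr)\le c_0n^{-4}.$$

Because $D(P)\le1/n$, Proposition 3 forces $\epsilon=0$. Hence $P'(z)=(1-z/\mu)^{n-1}$. So $P$ has the form (1), and $D(P)=1/n$. Every estimate above is effective, and therefore so is $n_0$. ∎
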